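# The C\*-envelope of the left regular algebra from the norm of one column

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan and Peters showed that the C\*-envelope of the left regular algebra of an abelian semigroup of surjections is a crossed product. We give a short proof that checks the universal property of the envelope directly. The main step is to clear denominators and choose a state that attains the norm of one column. The proof uses no existence theorem for C\*-envelopes, no extension or dilation theorem for completely positive maps, and no gauge action.

## 1. The theorem

Let $P$ be a cancellative abelian semigroup with identity $0$, and let $G=P-P$ be its group of differences, with the discrete topology. Let $P$ act on a compact Hausdorff space $X$ by continuous surjections $\sigma_s$. We do not need $P$ to be countable or $X$ to be metrizable.

**The left regular algebra.** Let $\mathcal A_0$ be the algebra of finite sums $\sum_{s\in P}S_sf_s$, with $f_s\in C(X)$, subject to
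$$S_0=1,\qquad S_sS_t=S_{s+t},\qquad fS_s=S_s(f\circ\sigma_s).$$
Each $x\in X$ gives a representation of $\mathcal A_0$ on $\ell^2(P)$:
$$\pi_x(S_sf)e_r=f(\sigma_r(x))\,e_{r+s}.$$
The *left regular algebra* $\mathcal A(X,P)$, also called the tensor algebra or Fock algebra, is the completion of $\mathcal A_0$ for the matrix norms
$$\|F\|=\sup_{x\in X}\|\pi_x(F)\|,\qquad F\in M_n(\mathcal A_0).$$
Maps are applied to matrices entrywise. The definition in [3] also includes the twists of $\pi_x$ by characters $\gamma$ of $G$. These are equivalent to $\pi_x$ through the unitary $e_r\mapsto\gamma(r)e_r$, so they do not change the norms.

**The crossed product.** The canonical homeomorphism extension of $X$ is the compact space
$$\widetilde X=\{y\in X^G:\ y_{g+s}=\sigma_s(y_g)\text{ for all }g\in G,\ s\in P\},$$
with the action $(\tilde\sigma_hy)_g=y_{g+h}$ of $G$. This is the space of [3], with the coordinate $g$ renamed $-g$. The map $p(y)=y_0$ satisfies $p\circ\tilde\sigma_s=\sigma_s\circ p$.

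The crossed product $C(\widetilde X)\rtimes G$ is generated by $C(\widetilde X)$ and a group of unitaries $U_g$ with $U_g^*\varphi U_g=\varphi\circ\tilde\sigma_g$. So there is a unital homomorphism
$$j:\mathcal A_0\to C(\widetilde X)\rtimes G,\qquad j(S_sf)=U_s(f\circ p).$$

**The envelope.** A *C\*-cover* of a unital operator algebra $A$ is a completely isometric homomorphism $k:A\to C$ whose range generates the C\*-algebra $C$. Such a map is unital: $k(1)$ is a contractive idempotent, hence self-adjoint, and so is an identity for both $k(A)$ and $k(A)^*$. A cover $j:A\to B$ is the *C\*-envelope* if, for every cover $k:A\to C$, there is a $*$-homomorphism $\Phi:C\to B$ with $\Phi\circ k=j$. Such a $\Phi$ is automatically unique and surjective.

**Theorem** (Duncan–Peters [3, Theorem 2]). *The map $j$ extends to a complete isometry of $\mathcal A(X,P)$ into $C(\widetilde X)\rtimes G$, and this embedding is the C\*-envelope of $\mathcal A(X,P)$.*

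## 2. Earlier proofs, and what is new

Peters [8] proved the case $P=\mathbb Z_+$. I know of three approaches to the general case.

* Duncan and Peters [3] prove that $\widetilde X$ is a minimal extension and deduce that $C(\widetilde X)$ is a direct limit of copies of $C(X)$. They then take the quotient map from the crossed product onto the envelope. They show that its kernel is zero by approximating and multiplying by a suitable $U_t$.
* Davidson, Fuller and Kakariadis [2, §3.5] give the simplest earlier proof I know, which also allows noncommutative coefficients. They obtain the embedding from a direct limit of Fock representations. Minimality follows the method of Kakariadis and Katsoulis [5, Theorem 2.5]. The Shilov ideal is gauge invariant, so if it were nonzero it would meet the fixed point algebra, and then a term of the direct limit.
* Sehnem [9] identifies the envelope of the tensor algebra of any product system over a submonoid of a group. This much more general theorem uses coactions, Fell bundles and covariance algebras.

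All three start from Hamana's theorem [4] that the envelope exists, and then identify it. Hamana's theorem in turn rests on injective envelopes or maximal dilations.

**What is new here is a direct, elementary proof of the universal property.** The lemma in Section 3 is about as long as the earlier minimality arguments, but it replaces both those arguments and the existence theorem behind them. Its only tools are a state and the Cauchy–Schwarz inequality. The rest of the proof needs neither the minimality of $\widetilde X$ nor any direct limit of algebras.

Several ingredients are borrowed. Multiplying by $U_t$ comes from [3]. The norm computation in Step 1 below is that of [8, §3] and [2], and is proved here in full. Blecher and Neal [1] use column norms to detect isometries. The conclusion of the lemma also follows from the known principle that an operator system containing enough unitaries to generate a C\*-algebra has that algebra as its envelope [6, §5]. The usual proof of that principle needs Arveson's extension theorem and multiplicative domains, and we do not use it.

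Beyond the GNS construction and the theorems of Tychonoff and Stone–Weierstrass, we quote one textbook fact, also used in [2] and [3]. Since $G$ is abelian, hence amenable, a regular representation induced from a faithful representation of $C(\widetilde X)$ is faithful on the crossed product [7, Theorems 7.7.5 and 7.7.7]. Thus the representations
$$\lambda_y(U_h)e_g=e_{g+h},\qquad \lambda_y(\varphi)e_g=\varphi(\tilde\sigma_gy)\,e_g\qquad(y\in\widetilde X)$$
on $\ell^2(G)$ have a faithful, and therefore completely isometric, direct sum.

## 3. Common denominators give the universal property

**Lemma.** *Let $B$ be a unital C\*-algebra, generated by a unital subalgebra $A$ that is the closed linear span of a set $M$ of unitaries of $B$. Suppose that for every finite set $E$ of products of elements of $M\cup M^*$ there is a unitary $d\in B$ with $Ed\subseteq A$. Then the inclusion $A\subseteq B$ is the C\*-envelope of $A$.*

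*Proof.* Let $k:A\to C$ be a C\*-cover. For a word $w$ in the formal letters $m,m^*$ $(m\in M)$, let $w_B$ be its value in $B$. Let $w_C$ be its value in $C$ after substituting $k(m)$ for $m$. The empty word $\varnothing$ has value $1$. Given a finite set $W$ of words and scalars $z_w$, put
$$b=\sum_{w\in W}z_ww_B,\qquad c=\sum_{w\in W}z_ww_C.$$
It suffices to prove that $\|b\|\le\|c\|$. For then $c\mapsto b$ is a well-defined contractive $*$-homomorphism on a dense $*$-subalgebra of $C$. Its extension $\Phi$ satisfies $\Phi\circ k=\mathrm{id}$ on $M$, and hence on $A$.

By adding terms with coefficient zero, assume that $W$ contains $\varnothing$ and is closed under deleting the first letter. Choose a unitary $d$ such that all the unitaries $a_w=w_Bd$ $(w\in W)$ lie in $A$. Then $a=bd$ lies in $A$ too, and $\|a\|=\|b\|$. Since $k$ preserves the norm of the column with entries $a$ and $(a_w)_{w\in W}$,
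$$\Big\|k(a)^*k(a)+\sum_{w\in W}k(a_w)^*k(a_w)\Big\|=\big\|a^*a+|W|\,1\big\|=\|b\|^2+|W|.$$
Take a state of $C$ that attains the norm of the positive element on the left. Let $C$ act on its GNS space, with cyclic unit vector $\eta$. Then
$$\|k(a)\eta\|^2+\sum_{w\in W}\|k(a_w)\eta\|^2=\|b\|^2+|W|.$$
The first term is at most $\|b\|^2$, and each of the others is at most $1$. Hence $\|k(a)\eta\|=\|b\|$, and every $\eta_w:=k(a_w)\eta$ is a unit vector.

We claim that $\eta_w=w_C\,\eta_\varnothing$ for all $w\in W$. This follows by induction on the length of $w$.

* If $w=mv$, then $a_w=ma_v$, so $\eta_w=k(m)\eta_v$.
* If $w=m^*v$, then $ma_w=a_v$, so $k(m)\eta_w=\eta_v$. Thus $\langle\eta_w,k(m)^*\eta_v\rangle=1$. Both vectors have norm at most $1$, so $\eta_w=k(m)^*\eta_v$.

Therefore $c\,\eta_\varnothing=\sum_wz_w\eta_w=k(a)\eta$, and $\|c\|\ge\|k(a)\eta\|=\|b\|$. ∎

## 4. Proof of the theorem

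Put $B=C(\widetilde X)\rtimes G$, and let $A$ be the closure of $j(\mathcal A_0)$ in $B$.

**Step 1: $j$ is completely isometric.** Every finite subset $\{s_i-t_i\}$ of $G$, with $s_i,t_i\in P$, lies in $P-t$ for $t=\sum_it_i$.

First we check that $p$ is onto. Fix $x\in X$. For $t\in P$, let $K_t$ be the closed set of all $y\in X^G$ with
$$y_0=x,\qquad y_{g+s}=\sigma_s(y_g)\quad(g\in P-t,\ s\in P).$$
It is nonempty: choose $x'$ with $\sigma_t(x')=x$, put $y_{r-t}=\sigma_r(x')$ for $r\in P$, and choose the other coordinates arbitrarily. Since $K_{t+t'}\subseteq K_t\cap K_{t'}$, compactness shows that $p^{-1}(x)=\bigcap_tK_t$ is nonempty.

For $t\in P$, let $J_t:\ell^2(P)\to\ell^2(G)$ be the isometry $e_r\mapsto e_{r-t}$. For $y\in\widetilde X$ and $F\in\mathcal A_0$,
$$\lambda_y(j(F))\,J_t=J_t\,\pi_{y_{-t}}(F).\tag{1}$$
Indeed, for $F=S_sf$ both sides send $e_r$ to $f(y_{r-t})e_{r+s-t}$. Every finitely supported vector in $\ell^2(G)^n$ lies in the range of some $J_t^{\oplus n}$. So (1) gives
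$$\|\lambda_y(j(F))\|=\sup_{t\in P}\|\pi_{y_{-t}}(F)\|,\qquad F\in M_n(\mathcal A_0).$$
Take the supremum over $y$. Since $p$ is onto, we get $\|j(F)\|=\|F\|$. Thus $j$ extends to a completely isometric isomorphism of $\mathcal A(X,P)$ onto $A$.

**Step 2: $A$ generates $B$.** The algebra $C^*(A)$ contains every $U_g$. It therefore contains $U_g^*(f\circ p)U_g$, which is the function $y\mapsto f(y_g)$. These functions separate the points of $\widetilde X$, so $C^*(A)\supseteq C(\widetilde X)$ by Stone–Weierstrass. Hence $C^*(A)=B$.

**Step 3: common denominators exist.** Write $f$ for $f\circ p$. Since $C(X)$ is spanned by its unitaries, $A$ is the closed span of
$$M=\{U_su:\ s\in P,\ u\in C(X),\ |u|=1\}.$$
For $s\in P$ we have $U_s^*AU_s\subseteq A$, because $U_s^*(U_rf)U_s=U_r(f\circ\sigma_s)$. So if $bU_t\in A$ for some $b\in B$ and $t\in P$, and if $m=U_su\in M$, then
$$(mb)U_t\in A\qquad\text{and}\qquad(m^*b)U_{t+s}=\bar u\,U_s^*(bU_t)U_s\in A.$$
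By induction, starting from $b=1$, every product $b$ of elements of $M\cup M^*$ satisfies $bU_t\in A$ for some $t\in P$. For finitely many products, the sum of the corresponding $t$'s works for all of them, since $AU_s\subseteq A$ for $s\in P$.

The lemma now shows that $B$ is the C\*-envelope of $A\cong\mathcal A(X,P)$. ∎

**Remark.** The simplification does not depend on the coefficients being commutative. Let $P$ act on a unital C\*-algebra $D$ by unital injective $*$-endomorphisms. Let $(\widetilde D,\tilde\alpha)$ be the direct limit $G$-action, so that the translates of $D$ generate $\widetilde D$. Replace points of $X$ and $\widetilde X$ by unital representations of $D$ and $\widetilde D$.

For a representation $\rho$ of $\widetilde D$, identity (1) holds with $\rho\circ\tilde\alpha_{-t}|_D$ in place of $y_{-t}$. Surjectivity of $p$ becomes the standard fact that every representation of $D$ is contained in the restriction of one of $\widetilde D$. Step 2 holds by construction, and Step 3 is unchanged. This gives the unital case of the theorem of [2] that the Fock algebra has C\*-envelope $\widetilde D\rtimes G$.
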